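\documentclass{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage{mathpazo}
\usepackage{mathrsfs}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]

\DeclareMathOperator{\Gr}{Gr}
\newcommand{\ovl}{\overline}
\newcommand{\gL}{\mathscr{L}}
\newcommand{\gR}{\mathscr{R}}
\newcommand{\gH}{\mathscr{H}}
\newcommand{\gD}{\mathscr{D}}
\newcommand{\gJ}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\V}{\mathbf{V}}

\begin{document}

\thispagestyle{empty}

\begin{flushleft}
\Large
\textbf{Local finiteness for Green's relations: a short proof for varieties of arbitrary axiomatic rank}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\normalsize
\vspace{-2.25mm}
\noindent\rule{\textwidth}{1.5pt}
\vspace{5mm}

\section{Background and overview}
\label{sec:intro}

Let $\K$ be any of Green's relations $\gH,\gR,\gL,\gD,\gJ$. A semigroup with finitely many $\K$-classes is \emph{$\K$-finite}, and a semigroup variety is \emph{locally $\K$-finite} when all its finitely generated members are $\K$-finite. This notion, studied first by Silva and Soares~\cite{SiSo16}, lies between \emph{local finiteness} (finitely generated subsemigroups are finite) and \emph{periodicity} (monogenic subsemigroups are finite). It differs from local finiteness because there exist infinite finitely generated groups of finite exponent, known as \emph{Novikov--Adian groups}.

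Volkov, Silva, and Soares \cite[Theorems~4.2, 4.3, and~5.2]{VSS} classified the locally $\K$-finite varieties of \emph{finite axiomatic rank}, that is, those definable by identities in a bounded number of letters. Their proof has three substantial components. The first is a deep theorem of Sapir~\cite[Theorem~P]{Sap87}: a periodic variety of finite axiomatic rank is locally finite as soon as its groups and nilsemigroups are. The second is an analysis of completely regular semigroups by induction on the number of components, with three preparatory steps, four cases in the inductive step, and a further reduction for semigroups built from cosets. The third is another induction, for semigroups with central idempotents.

We give a short proof of the whole classification that uses none of these components and quotes only textbook facts. It needs no assumption on the axiomatic rank, which settles a question raised in \cite[Subsection~6.1]{VSS}.

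The main tool is a known elementary fact: in a periodic variety, an infinite finitely generated $\gJ$-finite semigroup has a Novikov--Adian subgroup (Lemma~\ref{lm:key}). Applied directly, this fact replaces Sapir's theorem in the necessity proofs. Applied to the transformations that a completely regular semigroup induces on a set of $\gR$-classes, it produces the required ``forbidden object'' in one step. As for semigroups with central idempotents, we show that they contribute no varieties beyond those covered by the other cases.

The form of the classification, the forbidden objects, and the division into cases by three 3-element semigroups all come from~\cite{VSS}. So do several short arguments, which we credit where they occur and prove in full.

Section~\ref{sec:prelim} gathers the tools, and Section~\ref{sec:constructions} shows how the forbidden objects arise. The classification is proved in Section~\ref{sec:rlh} for $\gL,\gR,\gH$ (Theorems~\ref{thm:r} and~\ref{thm:h}) and in Section~\ref{sec:dj} for $\gD,\gJ$ (Theorem~\ref{thm:j}). Section~\ref{sec:final} adds two comments on~\cite{VSS}.

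\section{Preliminaries}
\label{sec:prelim}

\subsection{Classical facts}

Our terminology follows \cite{ClPr61,How95}. We write $\Gr S$ for the union of the subgroups of a semigroup $S$, so $S$ is \emph{completely regular} when $S=\Gr S$. An element $s$ of a periodic semigroup $S$ lies in $\Gr S$ exactly when $s=s^n$ for some $n>1$. Thus subsemigroups and homomorphic images of periodic completely regular semigroups are completely regular.

A variety is periodic exactly when it omits the additive semigroup $\mathbb{N}$ of positive integers. It then satisfies an identity $x^m=x^{m+k}$ with $m,k>0$, so each of its groups either is locally finite or has a Novikov--Adian subgroup.

We use two standard structure results.

\begin{Proposition}[{\cite[Proposition~2.1.4]{How95}; \cite[Sections~2.6, 2.7, and~3.2]{ClPr61}}]
\label{prop:rees}
In a periodic semigroup $S$ one has $\gD=\gJ$, and each principal factor of $S$ either has zero multiplication or is isomorphic to a Rees matrix semigroup, with or without zero, over a subgroup of $S$.\qed
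\end{Proposition}

\begin{Proposition}[{Clifford; see \cite[Theorem~4.6]{ClPr61}}]
\label{prop:clifford}
On a completely regular semigroup $S$, the relation $\gJ$ is a congruence and $S/\gJ$ is a semilattice. Each $\gJ$-class $D$ is a completely simple semigroup; in particular, $dd'\mathrel{\gR}d$ in $D$ for all $d,d'\in D$.\qed
\end{Proposition}

Finitely generated semilattices are finite, so finitely generated completely regular semigroups are $\gJ$-finite.

\subsection{Finding Novikov--Adian subgroups}

Part (i) of the next lemma is a special case of a result of Jura~\cite{Jur78}, and part (ii) goes back to Shevrin~\cite{She65}.

\begin{Lemma}
\label{lm:ideal}
Let $I$ be an ideal of a semigroup $S$.

\emph{(i)} If $S$ is finitely generated and $S\setminus I$ is finite, then $I$ is a finitely generated semigroup.

\emph{(ii)} If $I$ and $S/I$ are locally finite, then so is $S$.
\end{Lemma}

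\begin{proof}
(i) Let $A$ be a finite generating set of $S$ and let $F:=(S\setminus I)\cup\{1\}\subseteq S^1$. Given a word over $A$ with value in $I$, cut off its shortest non-empty prefix with value in $I$, and repeat with the rest for as long as possible. Each piece has its value in $I\cap FA$, and the remainder has its value in $F$. Attaching the remainder to the last piece, we see that the finite set $I\cap FAF$ generates $I$.

(ii) Let $T$ be a finitely generated subsemigroup of $S$. Its image in $S/I$ is finite, so $T\setminus I$ is finite. By (i), $T\cap I$ is empty or finitely generated, and hence finite too.
\end{proof}

The following lemma is also known. Its completely regular case goes back to Green and Rees~\cite{GrRe52}, and a version for epigroups appears in \cite[Section~6]{MOQR}.

\begin{Lemma}
\label{lm:key}
In a periodic variety, every infinite finitely generated $\gJ$-finite semigroup $S$ has a Novikov--Adian subgroup.
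\end{Lemma}

\begin{proof}
Otherwise all subgroups of $S$ are locally finite. A Rees matrix semigroup over a locally finite group is locally finite. Indeed, finitely many triples $(i,g,\lambda)$ involve finitely many indices, and the middle coordinates of their non-zero products lie in the finite group generated by their own middle coordinates and the non-zero sandwich entries at those indices. By Proposition~\ref{prop:rees}, all principal factors of $S$ are therefore locally finite.

List the $\gJ$-classes as $J_1,\dots,J_n$, from the bottom up, so that each $I_k:=J_1\cup\dots\cup J_k$ is an ideal. Then $I_1$ and the quotients $I_k/I_{k-1}$ are the principal factors. Repeated use of Lemma~\ref{lm:ideal}(ii) shows that $S$ is locally finite, a contradiction.
\end{proof}

\begin{Lemma}
\label{lm:basic}
A locally $\gJ$-finite variety $\V$ is periodic, and its nilsemigroups are locally finite. If $\V$ is not locally finite, it contains a Novikov--Adian group.
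\end{Lemma}

\begin{proof}
The first two claims are folklore. The relation $\gJ$ is trivial on $\mathbb{N}$, so $\mathbb{N}\notin\V$. It is trivial on every nilsemigroup $S$ as well. Indeed, suppose that $x\ne y$, $x=syt$, and $y=uxv$ with $s,t,u,v\in S^1$. Then $su$ or $vt$ lies in $S$, and $x=(su)^nx(vt)^n$ for all $n$, which forces $x=0=y$. Hence finitely generated nilsemigroups in $\V$ are finite. The last claim follows from Lemma~\ref{lm:key}.
\end{proof}

Since $\gJ$ contains the other Green's relations, Lemma~\ref{lm:basic} applies to locally $\K$-finite varieties for every $\K$.

\subsection{Three 3-element semigroups}

The semigroups $N_2^1$, $N_2^\ell$, and $N_2^r$ have base set $\{e,a,0\}$, and their only non-zero products are
\[
N_2^1\colon\ e^2=e,\ ea=ae=a;\qquad
N_2^\ell\colon\ e^2=e,\ ea=a;\qquad
N_2^r\colon\ e^2=e,\ ae=a.
\]
The effect of excluding them is known from \cite[Theorem~3.2]{Vol00}; our argument follows \cite[Lemma~2.8]{VSS}.

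\begin{Lemma}
\label{lm:gr}
Let $\V$ be a periodic variety whose nilsemigroups are locally finite, and suppose that $N_2^1,N_2^\ell\notin\V$. Then for every $S\in\V$, the set $R:=\Gr S$ is a right ideal and $S/SR$ is locally finite. If also $N_2^r\notin\V$, then $SR=R$.
\end{Lemma}

\begin{proof}
Suppose that $a:=st\notin R$ for some $s\in R$ and $t\in S$. The identity $e$ of a subgroup containing $s$ satisfies $ea=a$. Hence the subsemigroup $T$ generated by $e$ and $a$ consists of $e$ and the elements $a^n,a^ne$ with $n\ge1$, and $I:=\{a^n,a^ne\mid n\ge2\}$ is an ideal of $T$. For $n\ge2$ we have $a\ne a^n$ because $a\notin R$. We also have $a\ne a^ne$, since equality would give $ae=a$ and then $a=a^n$. Thus $a\notin I$. Note that an ideal omitting $a=ea$ omits $e$. If $ae=a$, then $T/I\cong N_2^1$. If $ae\ne a$, then $I\cup\{ae\}$ is an ideal omitting $a$, with quotient $N_2^\ell$. Both cases are excluded, so $R$ is a right ideal.

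The ideal $SR$ contains $R$ and hence all idempotents. Thus $S/SR$ is a nilsemigroup in $\V$, and it is locally finite. If $N_2^r\notin\V$, then by duality $R$ is also a left ideal, so $SR=R$.
\end{proof}

The next lemma describes the effect of including $N_2^r$. It replaces three separate direct product arguments in \cite[Propositions~4.2, 5.2, and~5.3]{VSS}.

\begin{Lemma}
\label{lm:transfer}
Let $\V$ be a variety containing $N_2^r$.

\emph{(i)} If $\V$ is locally $\gJ$-finite, then it is locally $\gR$-finite.

\emph{(ii)} If $\V$ is locally $\gL$-finite, then it is locally finite.
\end{Lemma}

\begin{proof}
Let a finite set $A$ generate $S\in\V$. Since $e$ is a right identity of $N_2^r$, the finite set $N_2^r\times A$ generates $P:=N_2^r\times S\in\V$. If $(a,s)=p(a,t)q$ with $p,q\in P^1$, then $p=1$ because $N_2^ra=\{0\}$. Therefore $(a,s)\mathrel{\gJ}(a,t)$ implies $s\mathrel{\gR}t$, and $(a,s)\mathrel{\gL}(a,t)$ implies $s=t$. Both claims follow.
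\end{proof}

\section{Two constructions}
\label{sec:constructions}

Let $G$ be a group and let $\ovl{G}=\{\ovl{g}\mid g\in G\}$ be a disjoint copy of it. The semigroups
\[
L(G):=G\cup\ovl{G}\quad\text{and}\quad L^\flat(G):=G\cup\ovl{G}\cup\{0\}
\]
contain $G$ as a subgroup and satisfy $g\ovl{h}=\ovl{gh}$ and $\ovl{h}g=\ovl{h}$ for all $g,h\in G$. The remaining products are $\ovl{g}\,\ovl{h}=\ovl{g}$ in $L(G)$, and are all equal to $0$ in $L^\flat(G)$. The semigroups $R(G)$ and $R^\flat(G)$ are defined dually. See \cite[Section~3]{VSS} for the history of these constructions.

Each of the next two lemmas finds one of these semigroups by means of a direct power. We compose transformations from right to left.

\begin{Lemma}
\label{lm:constants}
Let $T$ be a semigroup of transformations of a set $X$ that contains all constant maps, and let $G$ be a non-trivial subgroup of $T$. Then $L(G)$ embeds into the direct power $T^X$.
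\end{Lemma}

\begin{proof}
Let $c_x$ be the constant map with value $x$; it is a left zero of $T$. Identify $G$ with its diagonal copy in $T^X$, and put
\[
\ovl{g}:=(gc_x)_{x\in X}=(c_{g(x)})_{x\in X}\qquad(g\in G).
\]
Then $g\ovl{h}=\ovl{gh}$, and each $\ovl{g}$ is a left zero of $T^X$. The tuple $\ovl{g}$ lists all values of the map $g$, so $g\mapsto\ovl{g}$ is injective. No $\ovl{g}$ lies in $G$, since a non-trivial group has no left zeros. Hence $G\cup\{\ovl{g}\mid g\in G\}$ is a copy of $L(G)$.
\end{proof}

The use of the center in the next proof is borrowed from \cite[Lemma~2.7]{VSS}.

\begin{Lemma}
\label{lm:center}
Let a variety $\V$ contain $N_2^1$ and a Novikov--Adian group $G$ with center $Z$. Then

\emph{(i)} $\V$ is not locally $\gJ$-finite;

\emph{(ii)} $G/Z$ is a Novikov--Adian group and $L^\flat(G/Z)\in\V$.
\end{Lemma}

\begin{proof}
If $Z$ had finite index, it would be a finitely generated periodic Abelian group, and $G$ would be finite. So $G/Z$ is a Novikov--Adian group. Next, for $p,q,p',q'\in G$,
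\begin{equation}
\label{eq:center}
pxq=p'xq'\ \text{ for all }x\in G\quad\Longrightarrow\quad pZ=p'Z.
\end{equation}
Indeed, $x^{-1}(p'^{-1}p)x=q'q^{-1}$ does not depend on $x$, so $p'^{-1}p$ is central.

(i) Let $A$ be a finite generating set of $G$ and let $F$ be the free semigroup of $\V$ on $A$ and two new letters $x,y$. Suppose that $xwy\mathrel{\gJ}xw'y$ in $F$, where $w,w'$ are words over $A$. Then $\V$ satisfies an identity
\[
xwy=u\,xw'y\,v
\]
with possibly empty words $u,v$. Evaluating it in $N_2^1$, with $a$ for $x$ and $e$ for all other letters, shows that $x$ does not occur in $uv$. Likewise, $y$ does not occur in $uv$. Now read $u,v,w,w'$ as elements of $G$ and let $x,y$ range over $G$. Setting $y=1$ and using~\eqref{eq:center} gives $u\in Z$. Setting $x=1$ and using~\eqref{eq:center} gives $wZ=uw'Z=w'Z$. As $G/Z$ is infinite, $F$ has infinitely many $\gJ$-classes.

(ii) Identify $G$ with the constant functions in the direct power $G^G$, and let $\iota\in G^G$ be the function $x\mapsto x$. The set
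\[
(\{e\}\times G)\cup(\{a\}\times G\iota G)\cup(\{0\}\times G^G)
\]
is a subsemigroup of $N_2^1\times G^G\in\V$. Map it onto $L^\flat(G/Z)$ by
\[
(e,g)\mapsto gZ,\qquad (a,p\iota q)\mapsto\ovl{pZ},\qquad (0,f)\mapsto0.
\]
This map is well defined by~\eqref{eq:center}. It is a homomorphism: multiplying $(a,p\iota q)$ by $(e,g)$ on the left replaces $p$ with $gp$, multiplying on the right keeps $p$, and $a^2=0$.
\end{proof}

\section{Locally $\K$-finite varieties for $\K\in\{\gL,\gR,\gH\}$}
\label{sec:rlh}

\subsection{The completely regular case}

The following statement is the hard direction of \cite[Theorem~4.1]{VSS}. We begin, as that proof does, by passing to the subsemigroup above a given $\gJ$-class. We then apply Lemma~\ref{lm:key} to its action on $\gR$-classes. This action is familiar from finite semigroup theory as the dual of the right letter mapping representation; see \cite[Chapter~4]{RhSt09}.

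\begin{Proposition}
\label{prop:cr}
Let $\V$ be a periodic variety that contains no $L(G)$ with $G$ a Novikov--Adian group. Then every finitely generated completely regular semigroup $S\in\V$ is $\gR$-finite.
\end{Proposition}

\begin{proof}
Suppose not. Since $S$ is $\gJ$-finite, it has a $\gJ$-class $D$ such that the set $X$ of $\gR$-classes of the semigroup $D$ is infinite. Let $U$ be the union of the classes $D'\ge D$ in the semilattice $S/\gJ$. A product lies in $U$ exactly when all its factors do. Thus $U$ is a subsemigroup, it is generated by the finitely many generators of $S$ that it contains, and $D$ is an ideal of $U$.

Left multiplication preserves $\gR$, so $U$ acts on $X$. Let $T\in\V$ be the resulting semigroup of transformations. As a homomorphic image of $U$, it is finitely generated and completely regular, and hence $\gJ$-finite. By Proposition~\ref{prop:clifford}, each $d\in D$ acts as the constant map whose value is the $\gR$-class of $d$. So $T$ contains all constant maps and, in particular, is infinite. By Lemma~\ref{lm:key}, $T$ has a Novikov--Adian subgroup $G$. Then $L(G)\in\V$ by Lemma~\ref{lm:constants}, a contradiction.
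\end{proof}

\subsection{Characterizations}

Consider the following conditions on a variety $\V$, labeled as in \cite[Theorem~5.2]{VSS}.
\begin{itemize}
\item[(o)] Every $S\in\V$ has a periodic completely regular ideal $I$ with $S/I$ locally finite.
\item[(r)] Every $S\in\V$ has a periodic completely regular right ideal $R$ with $S/SR$ locally finite, and $\V$ contains no $L(G)$ with $G$ a Novikov--Adian group.
\item[($\ell$)] Every $S\in\V$ has a periodic completely regular left ideal $L$ with $S/LS$ locally finite, and $\V$ contains no $R(G)$ with $G$ a Novikov--Adian group.
\end{itemize}
In (r) we have $R=R^2$, so $SR$ is the ideal generated by $R$. Each condition excludes $\mathbb{N}$ and therefore makes $\V$ periodic.

\begin{Theorem}
\label{thm:r}
A semigroup variety $\V$ is locally $\gR$-finite if and only if it is locally finite or satisfies \textup{(r)}. Dually, $\V$ is locally $\gL$-finite if and only if it is locally finite or satisfies \textup{($\ell$)}.
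\end{Theorem}

\begin{proof}
\emph{Necessity}. Let $\V$ be locally $\gR$-finite but not locally finite. Then $N_2^1\notin\V$ by Lemmas~\ref{lm:basic} and~\ref{lm:center}(i), and $N_2^\ell\notin\V$ by the dual of Lemma~\ref{lm:transfer}(ii). Lemmas~\ref{lm:basic} and~\ref{lm:gr} now give the first half of (r). If $G$ is a Novikov--Adian group, then $L(G)$ is generated by $\ovl{1}$ and finitely many elements of $G$, and each of its infinitely many left zeros forms an $\gR$-class. Hence $L(G)\notin\V$.

\smallskip

\emph{Sufficiency}. The locally finite case is trivial, so assume (r). We reduce to the completely regular case by the rewriting used in \cite[Proposition~4.4]{VSS}. Let $S\in\V$ be finitely generated and let $R$ be as in (r). Then $S\setminus SR$ is finite. By Lemma~\ref{lm:ideal}(i), $SR$ is generated by finitely many elements $t_1r_1,\dots,t_nr_n$ with $t_i\in S$ and $r_i\in R$. The elements $r_i$ and $r_it_j$ generate a subsemigroup $Q$ of $R$, which is $\gR$-finite by Proposition~\ref{prop:cr}. Regrouping the factors of a product of the $t_ir_i$ shows that $SR=t_1Q\cup\dots\cup t_nQ$. Since $\gR$ is a left congruence, each $t_iQ$ meets only finitely many $\gR$-classes of $S$. Thus $S$ is $\gR$-finite.
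\end{proof}

\begin{Theorem}
\label{thm:h}
A semigroup variety $\V$ is locally $\gH$-finite if and only if either it is locally finite, or it satisfies \textup{(o)} and contains no $L(G)$ and no $R(G)$ with $G$ a Novikov--Adian group.
\end{Theorem}

\begin{proof}
Since $\gH=\gR\cap\gL$, a variety is locally $\gH$-finite exactly when it is both locally $\gR$-finite and locally $\gL$-finite. We may assume that $\V$ is not locally finite.

\smallskip

\emph{Necessity}. By the preceding proof and its dual, $\V$ omits $N_2^1$, $N_2^\ell$, $N_2^r$, and all the $L(G)$ and $R(G)$ in question. Lemmas~\ref{lm:basic} and~\ref{lm:gr} give (o).

\smallskip

\emph{Sufficiency}. The ideal $I$ in (o) satisfies $SI=I=IS$. Hence both (r) and ($\ell$) hold, and Theorem~\ref{thm:r} applies.
\end{proof}

\section{Locally $\K$-finite varieties for $\K\in\{\gD,\gJ\}$}
\label{sec:dj}

\subsection{Varieties with central idempotents}

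The classification in~\cite{VSS} involves one more condition.
\begin{itemize}
\item[(c)] $\V$ is periodic, idempotents are central in all its members, its nilsemigroups are locally finite, and it contains no $L^\flat(G)$ and no $R^\flat(G)$ with $G$ a Novikov--Adian group.
\end{itemize}
This condition turns out to add no new varieties.

\begin{Proposition}
\label{prop:central}
A variety $\V$ that satisfies \textup{(c)} is locally finite or satisfies \textup{(o)}.
\end{Proposition}

\begin{proof}
The idempotent $e$ is not central in $N_2^\ell$ or in $N_2^r$, so neither semigroup lies in $\V$. If $N_2^1\notin\V$ as well, Lemma~\ref{lm:gr} gives (o). Suppose that $N_2^1\in\V$. By Lemma~\ref{lm:center}(ii), $\V$ has no Novikov--Adian groups, so its groups are locally finite. We show that every finitely generated $S\in\V$ is finite.

Let $E$ be the semilattice of idempotents of $S$, and let $s^\omega$ denote the idempotent power of $s$. We first check the known fact~\cite{Kol59} that $s\mapsto s^\omega$ is a homomorphism. For $f\in E$, the map $s\mapsto fs$ is a homomorphism onto the monoid $fS$, and $fs$ is a unit there exactly when $fs^\omega=f$. In a periodic monoid, a product is a unit exactly when its factors are. Hence
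\[
f(st)^\omega=f\iff fs^\omega=ft^\omega=f\iff fs^\omega t^\omega=f.
\]
So $(st)^\omega$ and $s^\omega t^\omega$ have the same lower bounds in $E$, and they are equal.

It follows that $E$ is finitely generated and hence finite. Each fiber $K_f:=\{s\mid s^\omega=f\}$ is a subsemigroup in which the group $fK_f$ is an ideal with nil quotient. By Lemma~\ref{lm:ideal}(ii), $K_f$ is locally finite. List the fibers from the bottom of $E$ upwards, so that every initial union is an ideal. The successive Rees quotients are fibers with a zero adjoined, and Lemma~\ref{lm:ideal}(ii) shows that $S$ is finite.
\end{proof}

\subsection{Characterization}

By Lemma~\ref{lm:basic} and Proposition~\ref{prop:rees}, local $\gD$-finiteness and local $\gJ$-finiteness are the same property.

\begin{Theorem}
\label{thm:j}
A semigroup variety $\V$ is locally $\gJ$-finite if and only if it is locally finite or satisfies one of the conditions \textup{(o)}, \textup{(r)}, \textup{($\ell$)}, \textup{(c)}. The statement remains true if \textup{(c)} is deleted from the list.
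\end{Theorem}

\begin{proof}
We may assume that $\V$ is not locally finite.

\smallskip

\emph{Necessity}. By Lemmas~\ref{lm:basic} and~\ref{lm:center}(i), $N_2^1\notin\V$. If $N_2^r\in\V$, then $\V$ is locally $\gR$-finite by Lemma~\ref{lm:transfer}(i), and (r) holds by Theorem~\ref{thm:r}. Dually, if $N_2^\ell\in\V$, then ($\ell$) holds. Otherwise Lemmas~\ref{lm:basic} and~\ref{lm:gr} give (o).

\smallskip

\emph{Sufficiency}. Theorem~\ref{thm:r} covers (r) and ($\ell$), and Proposition~\ref{prop:central} reduces (c) to (o). Assume (o), let $S\in\V$ be finitely generated, and let $I$ be the ideal given by (o). Then $S\setminus I$ is finite, so $I$ is finitely generated by Lemma~\ref{lm:ideal}(i). Being completely regular, $I$ is $\gJ$-finite. Elements that are $\gJ$-related in $I$ are $\gJ$-related in $S$, so $S$ is $\gJ$-finite.
\end{proof}

\section{Concluding remarks}
\label{sec:final}

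\subsection{Axiomatic rank}

Restricted to varieties of finite axiomatic rank, Theorems~\ref{thm:r}, \ref{thm:h}, and~\ref{thm:j} give, respectively, Theorems~4.3, 4.2, and~5.2 of~\cite{VSS}. It was noted in \cite[Subsection~6.1]{VSS} that the restriction could be lifted if Sapir's theorem held for all periodic varieties. Our proof lifts it without deciding that question, because local $\gJ$-finiteness already supplies the finite chain of ideals used in Lemma~\ref{lm:key}.

\subsection{Central idempotents}

By \cite[Theorem~5.1]{VSS}, a periodic variety with central idempotents is locally $\gJ$-finite exactly when it satisfies (c). We recover this result too. Sufficiency is part of Theorem~\ref{thm:j}. Necessity follows from Lemmas~\ref{lm:basic} and~\ref{lm:center}(i), because $L^\flat(G)$ and $R^\flat(G)$ each contain $G$ and a copy $\{1,\ovl{1},0\}$ of $N_2^1$.

This route also avoids a gap in the sufficiency proof in the arXiv version of~\cite{VSS}. That proof takes a non-unit $b$ whose orbit $Gb$ under the group of units $G$ is infinite, collapses each set $gbG$ to a point, and asserts that infinitely many points remain. However, for $b=(a,1)$ in $(N_2^1\times G)/(\{0\}\times G)$, the set $Gb=bG$ is infinite and collapses to a single point. In Lemma~\ref{lm:center}(ii), passing to $G^G$ separates the left and right actions of $G$ modulo the center.

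\end{document}
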